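\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\title{A short proof of the normal form theorem for projectively
equivalent metrics near points of bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Keywords:} {\small Projective Equivalence, Sinjukov Equation,
Normal Forms, Geodesic Polar Coordinates}

\vspace{2ex}

\noindent{\bf MSC2020:} {\small 53B10, 53A20, 53B20}

\begin{abstract}
Consider two Riemannian metrics with the same unparameterized geodesics on a
connected manifold, and assume that their relative eigenvalues are distinct
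somewhere. Matveev found normal forms for such a pair near every point,
including the points where eigenvalues collide.

We give a short self-contained proof of his theorem. Near a point where the
metrics are proportional, we solve the Sinjukov equation directly in geodesic
polar coordinates, in all dimensions at once. The theory of integrable
geodesic flows is not needed.
\end{abstract}

\section{Introduction}

\subsection{Metrics that share their geodesics}

All manifolds, metrics and functions in this paper are $C^\infty$.

\begin{Def}{\rm
We call Riemannian metrics $g,\bar g$ on $M^n$ {\em projectively equivalent}
when each geodesic of one is a reparameterized geodesic of the other. We call
them {\em strictly non-proportional} at a point when $\bar g^{-1}g$ has $n$
distinct eigenvalues there.}
\end{Def}

The local description of such pairs at generic points goes back to Dini
\cite{Dini} for surfaces and to Levi-Civita in general.

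\begin{Th}[Levi-Civita \cite{LC}]\label{LC}
Near a point where projectively equivalent metrics are strictly
non-proportional, there are coordinates $x_i$ and positive functions
$\lambda_i(x_i)$ with
\[
g=\sum_i\Pi_i\,dx_i^2,\qquad
\bar g=\frac1{\lambda_1\cdots\lambda_n}\sum_i\frac{\Pi_i}{\lambda_i}\,dx_i^2,
\qquad \Pi_i=\prod_{j\ne i}|\lambda_i-\lambda_j|.
\]
\end{Th}

Matveev \cite[Theorem 10]{M} extended this to the points of bifurcation, where
eigenvalues collide. His result says that if $M^n$ is connected and the metrics
are strictly non-proportional at one point, then near {\em every} point the pair
is glued from explicit blocks of dimension one, two and three.

Our aim is a simpler proof of this result. Its exact statement requires the
blocks and the gluing operation, and is given as Theorem~\ref{main} in
Section~\ref{general}. A few formulas printed in \cite{M} need correction; in
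particular, one family of blocks lacks a constant. Remark~\ref{compare} lists
the differences.

\subsection{Methods for studying points of bifurcation}

The proof in \cite{M}, the only one we know for $n\ge3$, has four stages.
\begin{enumerate}
\item The integrals of Matveev and Topalov \cite{MT} and a measure argument show
that the eigenvalues are simple almost everywhere and have multiplicity at most
three.
\item A splitting procedure, deduced from Theorem~\ref{LC}, reduces the problem
to dimensions two and three.
\item In dimension two, the answer is taken from the classification of
quadratically integrable geodesic flows \cite{Kol,BMF}.
\item In dimension three, one finds a double eigenvalue by a topological
argument, shows that the bifurcation set is a geodesic, constructs a Killing
field and a totally geodesic surface, and applies the two-dimensional
classification to this surface.
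\end{enumerate}
Bolsinov and Matveev \cite{BM} later proved the splitting in every signature
without Theorem~\ref{LC}. For other work on surfaces see \cite{Kio,Z}. The recent
papers \cite{AB,A} treat analytic pseudo-Riemannian surfaces, and refer to
\cite{Kol,BMF} for the Riemannian normal forms.

We keep the splitting, with a short direct proof, and replace the other three
stages by one argument. Let $L$ be the tensor (\ref{L}) below, and suppose
$L(p)=c\,\Id$. Then the quadratic form of $L-c\,\Id$ vanishes on the geodesic
spheres about $p$. Differentiating this fact once, we find that either
$L\equiv c\,\Id$ or the spheres are umbilic, and the normal forms follow by
explicit changes of coordinates. The dimension plays no role in this. The bound
on the multiplicities and the density of the generic points are read off from the
answer.

Several ingredients are borrowed. The models and the splitting and gluing
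operations are those of \cite{M}, and Lemma~\ref{sin} is a case of the
Sinjukov--Topalov theorem, see \cite[Section 1.3]{BM}. The first step of
Lemma~\ref{polar} is a tensor form of the conservation laws of \cite{MT}.
Section~\ref{rot} follows the classical treatment of a critical point of a
concircular function, cf.\ \cite{T}. For $n=2$, the last change of coordinates in
Section~\ref{par} is essentially the inverse of one used in \cite{A}.

We prove everything we need from this list. Besides textbook differential
geometry, we use only {\em Whitney's theorem} \cite{W}: a smooth function of
$(z,t)$ that is even in $t$ is a smooth function of $(z,t^2)$.

\section{Normal forms near bifurcations}

Sections~\ref{eq} and \ref{split} reduce the problem to a point where the metrics
are proportional. Such a point is analysed in Sections~\ref{rank}--\ref{par}, and
Section~\ref{general} puts the results together. We write $\|\cdot\|$ for the
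norm of $g$, $|\cdot|$ for the Euclidean norm, and $L-t$ for $L-t\,\Id$.

\subsection{The compatibility equation}\label{eq}

A pair of Riemannian metrics $(g,\bar g)$ is the same thing as a metric $g$ with
a positive self-adjoint $(1,1)$-tensor $L$, by the formulas
\begin{equation}\label{L}
L=\Bigl(\frac{\det\bar g}{\det g}\Bigr)^{\frac1{n+1}}\bar g^{-1}g,
\qquad
\bar g=\frac{g(L^{-1}\cdot,\cdot)}{\det L}.
\end{equation}
Strict non-proportionality means that $L$ has simple spectrum. Let $\nabla$ be
the Levi-Civita connection of $g$, and let $X\odot Y$ be the operator
$Z\mapsto g(X,Z)Y+g(Y,Z)X$.

\begin{Def}{\rm
A self-adjoint tensor $L$ is {\em compatible} with $g$ if, for some vector field
$\Lambda$ and all vectors $X$,
\begin{equation}\label{S}
\nabla_XL=X\odot\Lambda .
\end{equation}
Taking the trace gives $\Lambda=\frac12\grad\tr L$.}
\end{Def}

Projectively equivalent metrics satisfy (\ref{S}) (Sinjukov \cite{Sin}). Indeed,
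their Christoffel symbols differ by $\delta^i_j\psi_k+\delta^i_k\psi_j$, where
$\psi_k=\partial_k\psi$ and $e^{2\psi}=(\det\bar g/\det g)^{1/(n+1)}$, see
\cite[\S40]{E}. So $\bar\nabla_k\bar g^{ij}=0$ reads
\[
\nabla_k\bar g^{ij}+2\psi_k\bar g^{ij}
=-\delta^i_k\psi_s\bar g^{sj}-\delta^j_k\psi_s\bar g^{si}.
\]
Multiplied by $e^{2\psi}$, this is (\ref{S}) with $\Lambda=-L\grad\psi$.

\begin{Lemma}\label{sin}
Let $L$ be compatible with $g$, let $\mu$ be a constant, and suppose
$N=\pm(L-\mu)$ is positive definite. Then $L$ is compatible with
$\hat g=g(N^{-1}\cdot,\cdot)$.
\end{Lemma}

\begin{proof}
A metric is compatible with $L$ exactly when it is compatible with $N$, so we may
take $N=L$. By (\ref{S}),
\[
(\nabla_X\hat g)(Y,Z)=-\hat g(X,Y)\hat g(\Lambda,Z)-\hat g(X,Z)\hat g(\Lambda,Y).
\]
Hence the Levi-Civita connection of $\hat g$ is
$\hat\nabla_XY=\nabla_XY-\hat g(X,Y)\Lambda$, and
\begin{align*}
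(\hat\nabla_XL)Y&=(\nabla_XL)Y-g(X,Y)\Lambda+\hat g(X,Y)L\Lambda\\
&=\hat g(L\Lambda,Y)X+\hat g(X,Y)L\Lambda .
\end{align*}
This is (\ref{S}) for $\hat g$, with $L\Lambda$ in place of $\Lambda$.
\end{proof}

\subsection{Gluing and splitting procedures}\label{split}

Let $(D_i,g_i,L_i)$, $i=1,\dots,m$, be discs with compatible pairs, such that for
$i<j$ all eigenvalues of $L_i$ are smaller than all eigenvalues of $L_j$. Their
{\em gluing} $(D_1,g_1,L_1)\oplus\dots\oplus(D_m,g_m,L_m)$ is the product
$D_1\times\dots\times D_m$ with $L=L_1\oplus\dots\oplus L_m$ and
\begin{equation}\label{glue}
g=\sum_i g_i\bigl(P_i(L_i)\,\cdot,\cdot\bigr),\qquad
P_i(t)=\prod_{j<i}\det(t-L_j)\prod_{j>i}\det(L_j-t).
\end{equation}
Each $P_i(L_i)$ is positive definite. The operation is associative, because
characteristic polynomials multiply under direct sums.

\begin{Lemma}\label{splitting}
Let $L$ be compatible with $g$. Suppose the number $t_0$ is not an eigenvalue of
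$L(p)$, and $L(p)$ has eigenvalues on both sides of it. Then a neighborhood of
$p$ is a gluing $(D_1,g_1,L_1)\oplus(D_2,g_2,L_2)$ of compatible pairs whose
spectra are separated by $t_0$.
\end{Lemma}

\begin{proof}
Near $p$, let $E$ and $F$ be the sums of the eigenspaces of $L$ with eigenvalues
below and above $t_0$. These are smooth orthogonal distributions. Put
$L_1=L|_E$ and $L_2=L|_F$, and denote projection to $E$ by a subscript. Each
statement about $E$ below has a counterpart for $F$, with the same proof.

Fix a point $q$ and a section $Z$ of $F$ such that $LZ=\mu Z$ at $q$; the values
of such sections span $F_q$. For sections $X,Y$ of $E$, differentiate
$g(Y,(L-\mu)Z)=0$ along $X$. Since $(\nabla_XL)Z=g(\Lambda,Z)X$, we get
$g(\Lambda,Z)g(X,Y)+g((L-\mu)Y,\nabla_XZ)=0$ at $q$. That is,
\begin{equation}\label{B}
(\nabla_XZ)_E=BX,\qquad B=g(\Lambda,Z)(\mu-L_1)^{-1}.
\end{equation}
As $B$ is self-adjoint, $g([X,Y],Z)=g(X,BY)-g(Y,BX)=0$. So $E$ is integrable, and
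so is $F$. Choose coordinates $(x,y)\in D_1\times D_2$ in which $E$ and $F$ are
tangent to the factors.

Now let $Z$ be a constant combination of the $\partial_{y_j}$, still with
$LZ=\mu Z$ at $q$, and let $G$ be the matrix of $g|_E$. Recall that
\begin{align*}
(\mathcal L_Zg)(X,Y)&=g(\nabla_XZ,Y)+g(X,\nabla_YZ),\\
(\mathcal L_ZL)X&=(\nabla_ZL)X+L\nabla_XZ-\nabla_{LX}Z .
\end{align*}
Here $(\nabla_ZL)X=g(\Lambda,X)Z$ lies in $F$. By (\ref{B}), at $q$ we have
\[
\partial_ZG=2GB,\qquad \partial_ZL_1=L_1B-BL_1=0 .
\]
Since $q$ is arbitrary, $L_1$ depends only on $x$. Therefore
$P_1(t)=\det(L_2-t)$ satisfies, at $q$ and for $t$ outside the spectrum,
\[
\frac{\partial_ZP_1(t)}{P_1(t)}=\partial_Z\log|\det(L-t)|
=\tr\bigl((L-t)^{-1}(Z\odot\Lambda)\bigr)=\frac{2g(\Lambda,Z)}{\mu-t}.
\]
Clearing denominators and substituting $L_1$ for $t$ gives
$\partial_Z\bigl(P_1(L_1)\bigr)=2BP_1(L_1)$. As $B$ commutes with $L_1$, we get
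$\partial_Z\bigl(G\,P_1(L_1)^{-1}\bigr)=0$. So $g_1=G\,P_1(L_1)^{-1}$ is a metric
on $D_1$. Together with the counterpart for $F$, this is (\ref{glue}).

Finally, consider a leaf $y=\mathrm{const}$. Its induced connection is
$(\nabla_XY)_E$, so the $E$-component of (\ref{S}) says that $L_1$ is compatible
with the induced metric. On the leaf $P_1(L_1)=\prod_j(\mu_j-L_1)$, where the
eigenvalues $\mu_j$ of $L_2$ are constants. Applying Lemma~\ref{sin} once for
each factor shows that $L_1$ is compatible with $g_1$.
\end{proof}

\begin{Cor}\label{simple}
Let $L$ be compatible with $g$, and let $a$ be its largest or its smallest
eigenvalue. Suppose that on some open set $a$ is simple and $da\ne0$. Put
$\Pi=\prod|a-\mu|$, where $\mu$ runs over the other $n-1\ge1$ eigenvalues. Then on
this set $\grad a$ is an eigenvector for $a$, and $\Pi\,\|da\|^2$ is locally
constant on the level sets of $a$.
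\end{Cor}

\begin{proof}
Split off the one-dimensional factor that carries $a$, and let $z$ be its arc
length. Then $a=a(z)$, the eigenvector $\partial_z$ is orthogonal to the other
factor, and $\|\partial_z\|^2=\Pi$. So $\Pi\,\|da\|^2=a'(z)^2$.
\end{proof}

\subsection{Near a zero, $L-c$ has rank at most two}\label{rank}

In Sections~\ref{rank}--\ref{par} we assume that $n\ge2$, that $L$ is compatible
with $g$, and that $L(p)=c\,\Id$. Put
\[
A=L-c,\qquad \tau=\tfrac12\tr A,\qquad b=\Lambda(p),
\]
so that $\Lambda=\grad\tau$. Take normal coordinates $x=r\theta$,
$\theta\in S^{n-1}$, on a small ball about $p$. Then $g=dr^2+g_r$, where $g_r$ is
a family of metrics on $S^{n-1}$. Let $T=\partial_r$, and let $SX=\nabla_XT$ be
the shape operator of the spheres, a self-adjoint operator on $T^\perp$. With
$d\theta^2$ the round metric, we have
\begin{equation}\label{shape}
\partial_rg_r=2g_r(S\cdot,\cdot),\qquad \lim_{r\to0}r^{-2}g_r=d\theta^2 .
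\end{equation}
The function $h=(\det g_{ij}(x))^{1/(2n-2)}$ is smooth and positive on the whole
ball, and $h(p)=1$. Comparing determinants, we see that
\begin{equation}\label{h}
g_r=r^2h^2\,d\theta^2\quad\mbox{wherever $g_r$ is proportional to $d\theta^2$.}
\end{equation}

\begin{Lemma}\label{polar}
On the punctured ball,
\begin{equation}\label{A}
A=T\odot(\tau T+J),
\end{equation}
where $J$ is given in the coordinates $(r,\theta)$ by the vector field
$b-\langle b,\theta\rangle\theta$ on $S^{n-1}$. The component $\Lambda^\perp$ of
$\Lambda$ orthogonal to $T$ equals $SJ$. Wherever $J\ne0$, the operator $S$ is a
multiple of the identity.
\end{Lemma}

\begin{proof}
Let $Y\perp T$ be parallel along a geodesic issuing from $p$. By (\ref{S}),
\[
\partial_r\,g(AY,Y)=2g(T,Y)g(\Lambda,Y)=0 .
\]
Since $A(p)=0$, the quadratic form of $A$ vanishes on $T^\perp$. This gives
(\ref{A}), with $J$ the component of $AT$ orthogonal to $T$.

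Put $W=\tau T+J$. Equation (\ref{S}) becomes
\begin{equation}\label{key}
\nabla_XT\odot W+T\odot\nabla_XW=X\odot\Lambda .
\end{equation}
For $X=T$ it gives $\nabla_TW=\Lambda$, so $\nabla_TJ=\Lambda^\perp$. For
$X\perp T$, evaluate the quadratic forms of both sides on a vector $Y\perp T$.
We get $g(SX,Y)g(J,Y)=g(X,Y)g(\Lambda,Y)$, that is,
\[
g(J,Y)\,SY=g(\Lambda,Y)\,Y\qquad\mbox{for all }Y\perp T .
\]
Where $J=0$, this forces $\Lambda^\perp=0$. Where $J\neq0$, every $Y$ not
orthogonal to $J$ is an eigenvector of $S$, so $S=\sigma\,\Id$ and
$\Lambda^\perp=\sigma J$. In both cases $\Lambda^\perp=SJ$.

It follows that $[T,J]=\nabla_TJ-SJ=0$. So $J$ is given by a vector field
$v(\theta)$ on $S^{n-1}$ that does not depend on $r$. Its components in the
coordinates $x$ are $r\,v(\theta)$. Letting $r\to0$ in
$\nabla_TJ=\Lambda^\perp$ gives $v=b-\langle b,\theta\rangle\theta$.
\end{proof}

\subsection{The rotational case}\label{rot}

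In the normal forms, $u=(u_1,\dots,u_n)$ is a column of coordinates centered at
$p$, and $\rho=|u|$.

\begin{Th}\label{rotational}
Let $b=0$. Then near $p$ either $L\equiv c\,\Id$, or there are coordinates $u$, a
smooth positive function $f$ and a constant $\kappa\ne0$ such that
\begin{equation}\label{R}
g=f(\rho^2)\,(du_1^2+\dots+du_n^2),\qquad L=c+\kappa f(\rho^2)\,uu^\top .
\end{equation}
\end{Th}

\begin{proof}
By Lemma~\ref{polar}, $J=0$ and $\Lambda^\perp=0$. Hence $\tau=\tau(r)$ and
$\Lambda=\tau'T$. For $X\perp T$, equation (\ref{key}) reduces to
$2\tau SX=\tau'X$. By (\ref{shape}), $\tau\,\partial_rg_r=\tau'g_r$. So, for a
unit tangent vector $v$ of the round sphere, the ratio $2\tau/g_r(v,v)$ does not
depend on $r$. It equals $\kappa=\lim_{r\to0}2\tau/r^2$, which does not depend on
$v$. Thus
\[
2\tau\,d\theta^2=\kappa\,g_r .
\]
If $\kappa=0$, then $\tau=0$ and $A=0$. Otherwise (\ref{h}) gives
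$g=dr^2+r^2h^2d\theta^2$ and $2\tau=\kappa r^2h^2$. In particular $h$ is radial,
so it is a smooth even function of $r$. Put
\[
u=x\,\exp\int_0^r\frac{1-h(t)}{t\,h(t)}\,dt .
\]
The integral is smooth and even in $r$. By Whitney's theorem $u$ is smooth, and
$du=dx$ at $p$. We have $d\rho/\rho=dr/(rh)$, so
$g=(rh/\rho)^2(d\rho^2+\rho^2d\theta^2)$. The factor $(rh/\rho)^2$ is smooth,
positive and radial, hence of the form $f(\rho^2)$. By (\ref{A}), $A$ is
$2\tau=\kappa\rho^2f(\rho^2)$ times the radial projector $uu^\top/\rho^2$.
\end{proof}

\subsection{The parabolic case}\label{par}

Let $e_1=(1,0,\dots,0)^\top$ and $\tilde u=(u_2,\dots,u_n)$; we use the tilde in
the same way for other coordinates. Off the axis $\tilde u=0$, write
$\tilde u=s\,\omega$ with $s>0$ and $\omega\in S^{n-2}$. Let $d\omega^2$ be the
round metric of $S^{n-2}$, which is zero for $n=2$.

\begin{Th}\label{parabolic}
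Let $b\ne0$. Then there are coordinates $u$ near $p$ and a smooth function
$\lambda$ with $\lambda(0)=c$, $\lambda'(0)>0$, such that, with
$\lambda_\pm=\lambda(u_1\pm\rho)$,
\begin{equation}\label{P}
\begin{aligned}
g&=2\,\frac{\lambda_+-\lambda_-}{\rho}\,(du_1^2+ds^2)
+\frac{4}{\lambda'(0)}(\lambda_+-c)(c-\lambda_-)\,d\omega^2,\\
L&=\lambda\bigl(ue_1^\top+e_1u^\top\bigr).
\end{aligned}
\end{equation}
\end{Th}

The second formula means that $L$ has eigenvalues $\lambda_\pm$ on the vectors
$e_1\pm u/\rho$, and eigenvalue $c$ on their orthogonal complement. Both formulas
hold off the axis and determine $g$ and $L$ on it by continuity.

\medskip

\begin{proof}
{\em Step 1: the eigenvalues.} Rotate the normal coordinates so that $b=|b|e_1$.
Off the axis $\tilde x=0$, write $\theta=(\cos\vartheta,\omega\sin\vartheta)$.
There $J=-|b|\sin\vartheta\,\partial_\vartheta\neq0$, so $S$ is scalar by
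Lemma~\ref{polar}. By (\ref{shape}), $g_r$ is then proportional to $d\theta^2$,
and (\ref{h}) gives
\begin{equation}\label{g1}
g=dr^2+r^2h^2d\vartheta^2+h^2|\tilde x|^2d\omega^2,\qquad
\|J\|=|b|\,h\,|\tilde x| .
\end{equation}
The smooth functions
\[
y_1=\tau,\qquad \tilde y=|b|\,h\,\tilde x
\]
satisfy $dy=|b|\,dx$ at $p$, so they are coordinates near $p$. By (\ref{A}), $A$
vanishes on the orthogonal complement of $T$ and $J$. On the plane of $T$ and $J$
its characteristic polynomial is $t^2-2y_1t-|\tilde y|^2$. So, off the axis and
by continuity on it, the eigenvalues of $A$ are
\[
a_\pm=y_1\pm|y|\qquad\mbox{and}\qquad 0\quad(n-2\mbox{ times}).
\]
Wherever $a_\pm\ne0$, this eigenvalue is simple and extreme, and
$\partial a_\pm/\partial y_1=|a_\pm|/|y|\ne0$. So Corollary~\ref{simple} applies
to it, with $\Pi=|a_\pm|^{n-2}(a_+-a_-)$. In particular, off the axis the vectors
$\grad a_\pm$ form an orthogonal basis of the plane of $\partial_r$ and
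$\partial_\vartheta$. As $|\tilde y|^2=-a_+a_-$, formula (\ref{g1}) becomes
\begin{equation}\label{g2}
g=\frac{da_+^2}{\|da_+\|^2}+\frac{da_-^2}{\|da_-\|^2}
-\frac{a_+a_-}{|b|^2}\,d\omega^2 .
\end{equation}

{\em Step 2: the metric is determined by its values on the axis.} We work in the
neighborhood $|y_1|+|y|<\varepsilon$, that is, $|a_+|,|a_-|<\varepsilon$. For
$0<\pm t<\varepsilon$, the level set $a_\pm=t$ is the paraboloid cap
\[
2ty_1=t^2-|\tilde y|^2,\qquad |\tilde y|^2<\varepsilon|t| .
\]
It is connected, so by Corollary~\ref{simple} the function
$(a_+-a_-)\|da_\pm\|^2$ is constant on it. At the vertex $y=\frac t2e_1$ we have
$a_+-a_-=|t|$ and $da_\pm=2\,dy_1$. So, for either sign, the constant is
$|t|\,\phi(t)$, where
\[
\phi(t)=4\,\|dy_1\|^2\Big|_{y=\frac t2e_1}.
\]
This function is smooth and positive on the whole interval $|t|<\varepsilon$, and
$\phi(0)=4|b|^2$. Now (\ref{g2}) reads
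\begin{equation}\label{g3}
g=(a_+-a_-)\Bigl(\frac{da_+^2}{|a_+|\,\phi(a_+)}
+\frac{da_-^2}{|a_-|\,\phi(a_-)}\Bigr)-\frac{4a_+a_-}{\phi(0)}\,d\omega^2 .
\end{equation}

{\em Step 3: absorbing $\phi$ into the coordinates.} Define the smooth functions
\[
k(t)=\int_0^1\frac{dz}{\sqrt{\phi(tz^2)}},\qquad \beta(t)=t\,k(t)^2 .
\]
For $\pm t>0$ we have $\sqrt{|\beta(t)|}=\int_0^{\sqrt{|t|}}\phi(\pm z^2)^{-1/2}dz$,
and therefore
\begin{equation}\label{beta}
\frac{d\beta^2}{|\beta|}=\frac{dt^2}{|t|\,\phi(t)} .
\end{equation}
Since $\beta'(0)=1/\phi(0)$, the function $\beta$ has a smooth local inverse. Put
$\lambda=c+\beta^{-1}$, so that $\lambda'(0)=\phi(0)$. With
$\beta_\pm=\beta(a_\pm)$, set
\[
u_1=\tfrac12(\beta_++\beta_-),\qquad \tilde u=k(a_+)\,k(a_-)\,\tilde y .
\]
Both $u_1$ and $k(a_+)k(a_-)$ are smooth functions of $(y_1,|y|)$, even in the
second argument. By Whitney's theorem they are smooth in $y$. Also
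$du=k(0)^2dy$ at $p$, so $u$ is a coordinate system. It has the same axis and the
same $\omega$ as $x$.

We have $s^2=-\beta_+\beta_-$. Hence $\beta_\pm=u_1\pm\rho$ and
$a_\pm=\lambda_\pm-c$. Moreover
$u_1+is=\frac12\bigl(\sqrt{|\beta_+|}+i\sqrt{|\beta_-|}\bigr)^2$, which gives
\[
\frac{d\beta_+^2}{|\beta_+|}+\frac{d\beta_-^2}{|\beta_-|}
=\frac2\rho\,(du_1^2+ds^2).
\]
Together with (\ref{beta}), this turns (\ref{g3}) into the metric in (\ref{P}).
For this metric the eigenvectors $\grad\beta_\pm$ are proportional to the
Euclidean gradients $e_1\pm u/\rho$, which proves the formula for $L$.
\end{proof}

\subsection{General case}\label{general}

\begin{Def}\label{standard}{\rm
A disc with a pair $(g,\bar g)$, described by $(g,L)$ as in (\ref{L}), is a
{\em prime standard triple} if it is one of the following:
\begin{itemize}
\item an interval with $g=dx^2$ and $L=\lambda(x)>0$;
\item a two-dimensional disc with the pair (\ref{R}) or the pair (\ref{P});
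\item a three-dimensional disc with the pair (\ref{P}).
\end{itemize}
A triple $(U,g,\bar g)$ is {\em standard} if some diffeomorphism preserving both
metrics identifies it with a gluing of prime standard triples.}
\end{Def}

\begin{Th}[Matveev \cite{M}]\label{main}
Let $g$ and $\bar g$ be projectively equivalent Riemannian metrics on a connected
manifold $M^n$, strictly non-proportional at some point. Then each $p\in M^n$
lies in an open set $U$ for which $(U,g,\bar g)$ is standard.
\end{Th}

\begin{proof}
By a {\em block} we mean an interval with $g=dx^2$ and $L=\lambda(x)$, or a disc
of dimension at least two on which $L\equiv c\,\Id$, or (\ref{R}), or (\ref{P})
holds. We claim that, for any compatible pair, each point $p$ has a neighborhood
$U$ that is a gluing of blocks. For $n=1$, use arc length. If $n\ge2$ and $L(p)$
is scalar, use Theorem~\ref{rotational} or \ref{parabolic}. Otherwise apply
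Lemma~\ref{splitting}; the claim then follows by induction on $n$ and the
associativity of $\oplus$.

In a prime standard block, the spectrum of $L$ is simple on a dense set. The
remaining blocks are those with $L\equiv c\,\Id$ in dimension $\ge2$, with
(\ref{R}) in dimension $\ge3$, and with (\ref{P}) in dimension $\ge4$. In each of
them $c$ is a multiple eigenvalue at every point.

Let $\Omega\subset M^n$ be the set where $L$ has simple spectrum. The blocks of
$U$ have disjoint spectra. So $\Omega$ is dense in $U$ if all these blocks are
prime standard, and is disjoint from $U$ otherwise. It follows that the closure
of $\Omega$ is open. It is nonempty, so it is all of $M^n$. Thus every such $U$
meets $\Omega$, and all its blocks are prime standard.
\end{proof}

\begin{Rem}{\rm
Theorem~\ref{LC} is the case in which all blocks are intervals. The first
paragraph of the proof does not use strict non-proportionality, so it describes
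an arbitrary projectively equivalent Riemannian pair near any point. For earlier
work on bifurcations without this assumption see \cite{M03,M07}.}
\end{Rem}

\begin{Rem}\label{compare}{\rm
We compare Definition~\ref{standard} with the formulas of \cite{M}, computing
$\bar g$ from (\ref{L}).
\begin{enumerate}
\item For the pair (\ref{P}),
\begin{align*}
c^{n-2}\bar g={}&\Bigl(\frac{\lambda_+-\lambda_-}{\rho\lambda_+\lambda_-}\Bigr)^2
\Bigl[\rho\,\frac{\lambda_++\lambda_-}{\lambda_+-\lambda_-}(du_1^2+ds^2)
-u_1du_1^2\\
&-2s\,du_1ds+u_1ds^2\Bigr]
+\frac{4(\lambda_+-c)(c-\lambda_-)}{\lambda'(0)\,c\,\lambda_+\lambda_-}\,d\omega^2 .
\end{align*}
For $n=2$ this is case 1 of \cite[Theorem 8]{M}. For $n=3$ it is the model of
\cite[Theorem 9]{M}, whose constant $C$ is now identified as $4/\lambda'(0)$.
In the printed model, $u_3du_2-u_2du_3$ must be divided by $u_2^2+u_3^2$, since
otherwise $g$ degenerates on the axis, and the first term of $\bar g$ must be
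divided by $\lambda(0)$. This is the three-dimensional block used in the proof of
\cite[Theorem 10]{M}, although the definition preceding that theorem points to
other equation numbers.

\item For the pair (\ref{R}) with $n=2$, writing $f$ for $f(\rho^2)$,
\[
\bar g=\frac{f}{c^2(c+\kappa\rho^2f)^2}
\Bigl(c\,(du_1^2+du_2^2)+\kappa f\,(u_1du_2-u_2du_1)^2\Bigr).
\]
Cases 2 and 3 of \cite[Theorem 8]{M} are $\kappa=c$ and $\kappa=-c$; a factor
$\rho^2$ is missing in the denominator of case 3. Multiplying both metrics by
$|\kappa|/c$ reduces any $\kappa$ to these values. A change of coordinates cannot
do so, because $\kappa=\lim_{r\to0}(\tr L-2c)/r^2$ is an invariant, and for the
Euclidean metric with $L=c+\kappa uu^\top$ it takes every value. So this constant
must be included for the theorem to hold.

\item For a gluing of two factors,
\[
\bar g=\frac{\bar g_1(P_1(L_1)\cdot,\cdot)}{\det L_2}
+\frac{\bar g_2(P_2(L_2)\cdot,\cdot)}{\det L_1}.
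\]
This agrees with the diagonal form of the tensor $\bar C$ used in the proofs of
\cite[Sections 2.2, 2.3]{M}. In the invariant formula for $\bar C$ printed there,
the two determinants are interchanged.
\end{enumerate}}
\end{Rem}

\end{document}
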